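# Jet quenching in small systems: Optimal bounds on the photon-tagged factor $I_{pA}$ from the inclusive factor $R_{pA}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the final-state suppression $\bar R$ of inclusive hadrons confines the photon-tagged medium modification factor from both sides: $C_-(1-\bar R)\le 1-I_{pA}(z_T)\le C_+(1-\bar R)$ for $z_T\ge 1/2$. We find the best possible constants for a leading order hard process followed by an arbitrary energy-conserving in-medium cascade. They are fixed by the $pp$ fragmentation functions, the parton spectra, and the ranges allowed for the energy dependence of quenching and its gluon-to-quark ratio. They do not depend on the coupling, the fireball, its fluctuations, or the energy loss distribution. For simple model fragmentation functions and Casimir scaling, the suppression of the energy-weighted photon-tagged yield at $z_T>0.6$ is between $0.51$ and $0.82$ of the inclusive one. This gives a sufficient and a necessary accuracy for observing jet quenching in $\gamma$+hadron events in $p$+Pb and O+O collisions.

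---

**Introduction.** The smallest system in which jets are quenched is still unknown. In O+O collisions CMS finds that the charged hadron $R_{AA}$ falls to $0.69\pm0.04$ [1], and the ALICE comparison of O+O with $p$+O gives evidence for parton energy loss [2]. In $p$+Pb collisions no quenching has been established [3], although soft hadron data suggest that a mini quark-gluon plasma (mQGP) is formed.

Photon-tagged fragmentation functions (FFs) [4] suit this search, because yields per trigger need no absolute normalization. Their modification factor is

$$I_{pA}(z_T)=D_h^{pA}(z_T,p_T^\gamma)/D_h^{pp}(z_T,p_T^\gamma),\qquad z_T=p_T^h/p_T^\gamma . \tag{1}$$

For $p$+Pb collisions with $12<p_T^\gamma<40$ GeV, ALICE obtained $\langle I_{pA}\rangle=0.84\pm0.11\pm0.19$ [5]. Xie, Wang and Zhang [6] predicted a suppression of 5–15% in central events in the higher-twist approach.

Zakharov [7] used the light-cone path integral approach and allowed for an mQGP in $pp$ collisions as well. He found $1-I_{pA}\sim0.1$–$0.2$ at $z_T\sim0.5$–$0.8$, and concluded that errors $\lesssim 0.1$–$0.2$ are needed. This prediction relies on a fireball without fluctuations and on independent gluon emission. It also contains a poorly known parameter $\xi$, which sets the share of the spectator entropy that enters the plasma. The effect vanishes at $\xi=0$, and it doubles if there is no mQGP in $pp$ collisions.

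The same unknowns govern $R_{pA}$, so one may try to eliminate them. The closest earlier study is that of Renk [8]. He showed by examples that energy loss distributions with nearly the same $R_{AA}$ give different photon-tagged spectra. Data-driven analyses of inclusive and photon-tagged jets [9,10] use parametrized distributions. To our knowledge, the range of $I$ compatible with a given $R$ has not been determined.

In this paper we determine this range. The method of bounding one average by another through a pointwise inequality is standard in moment problems [11]. What is new is the solution of the extremal problem for many-parton final states whose distribution depends on the jet energy in an unknown way. All formulas apply also to $AA$ collisions.

**General jet quenching scheme.** As in [7], we treat the hard process in leading order (LO) at midrapidity. The recoil parton then has energy $E=p_T^\gamma$, and we write $z$ for $z_T$. We take this parton to be a quark, and estimate the gluon admixture below. We assume that a quark of given energy is modified in the same way in photon-tagged and inclusive events.

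Let $D_i(z)$, $i=q,g$, be the FFs in $pp$ collisions, including any quenching there. We assume that $zD_i(z)$ decreases and vanishes for $z\ge1$. Define

$$M_i(z)=\int_z^1du\,uD_i(u),\qquad d_i(z,E)=1-\frac{M_i^{pA}(z,E)}{M_i(z)} . \tag{2}$$

Thus $d_i$ is the relative deficit of the energy carried by hadrons above $z$. Along with $I_{pA}$ we consider its energy-weighted average above $z$, $\bar I_{pA}(z)=1-d_q(z,E)$. In place of a fireball model we use three conditions.

(i) *Energy conservation.* Relative to $pp$ collisions, the medium turns the quark into a random set of quarks with energy fractions $x_1\ge x_2\ge\dots\ge0$, where $\sum_kx_k\le1$. These fragment independently:

$$D_q^{pA}(z,E)=\Big\langle\sum_k \frac{1}{x_k}D_q(z/x_k)\Big\rangle . \tag{3}$$

The average runs over fireballs, jet paths and cascades, with an arbitrary $E$-dependent distribution. A radiated gluon is counted as quarks that share its energy, as in independent fragmentation models [12]. This is exact for the FFs used below. The usual quenching weights [13,14] are the case of one daughter. By (3), both observables have the form

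$$I=\Big\langle\sum_kn(x_k)\Big\rangle,\qquad n(x)=\frac{D_q(z/x)}{xD_q(z)}\ \ \text{for } I_{pA},\qquad n(x)=\frac{xM_q(z/x)}{M_q(z)}\ \ \text{for }\bar I_{pA}. \tag{4}$$

In both cases $0\le n\le1$, $n(1)=1$, and $n(x)=0$ for $x\le z$.

(ii) *Energy dependence.* For some $0\le\alpha_1\le\alpha_2$, the product $E^{\alpha_1}d_i(z,E)$ does not increase with $E$, and $E^{\alpha_2}d_i(z,E)$ does not decrease. This is needed only above the hadron momentum threshold $p$ introduced below. Our default, $\alpha_1=0$ and $\alpha_2=1$, means that quenching neither grows with energy nor dies out faster than $1/E$.

(iii) *Color dependence.* Let $\tilde d$ be the deficit that a gluon jet would have if it were degraded like a quark jet. Then

$$\lambda_-\tilde d\le d_g\le\lambda_+\tilde d,\qquad \tilde d(z,E)=1-\Big\langle\sum_k\frac{x_kM_g(z/x_k)}{M_g(z)}\Big\rangle . \tag{5}$$

Conditions (ii) and (iii) hold for the standard quenching weights. To see this, let only the leading parton fragment, after losing an energy $\epsilon$. Then $M_id_i=\langle h(\epsilon/E)\rangle$, where

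$$h(v)=M_i(z)-(1-v)M_i(u),\qquad u=z/(1-v),$$

and $h=M_i(z)$ for $v\ge1-z$. We have $h(0)=0$ and $h'=M_i(u)+u^2D_i(u)\ge0$. The $u$-derivative of $h'$ is $u\,(uD_i)'\le0$. So $h$ is increasing and concave, and $h(v)/v$ decreases.

Suppose that in each event $\epsilon$ does not decrease with $E$, and $v=\epsilon/E$ does not increase. This covers $\epsilon\propto E^a$ with $0\le a\le1$, and logarithmic growth. Then $h$ does not increase with $E$, while $Eh=\epsilon\,h(v)/v$ does not decrease. This is (ii) with the default exponents.

For independent soft emission, let $\epsilon_t$ be the loss when the quark emission spectrum is multiplied by $t$. A gluon corresponds to $t=9/4$. Raising $t$ by a fixed amount adds an independent loss $\epsilon'$. Since $h$ is concave, the mean gain in $h$ from this addition decreases with $t$. Hence $\langle h(\epsilon_t/E)\rangle$ is increasing and concave in $t$, and it vanishes at $t=0$. This gives (5) with $\lambda_-=1$ and $\lambda_+=9/4$ for any ensemble of fireballs. To first order in the density the dependence on $t$ is linear, and $\lambda_\pm=9/4$ (Casimir scaling).

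For inclusive hadrons we use the energy-weighted yield above a threshold $p\le E$:

$$\bar R(p)=\frac{\int_p^\infty dp_T\,p_T\,R_{pA}\,d\sigma^{pp}/dp_T}{\int_p^\infty dp_T\,p_T\,R^{PDF}_{pA}\,d\sigma^{pp}/dp_T}. \tag{6}$$

Here $R_{pA}^{PDF}$ is the baseline obtained with nuclear parton distributions and the $pp$ FFs (see [15] for light-ion baselines). If $\sigma_i(E')$ are the parton spectra, the denominator is proportional to $\sum_i\int dE'\sigma_i(E')E'M_i(p/E')$. The numerator is the same with $M_i^{pA}$. The substitution $u=p/E'$ gives

$$1-\bar R=\sum_if_i\int_0^1du\,w_i(u)\,d_i(u,p/u),\qquad f_iw_i(u)\propto\frac{\sigma_i(p/u)M_i(u)}{u^3}, \tag{7}$$

with $\int w_i\,du=1$ and $f_q+f_g=1$.

**Optimal bounds on $I_{pA}$.** Let $\theta_-(u)$ and $\theta_+(u)$ be the smaller and the larger of $(uE/p)^{\alpha_1}$ and $(uE/p)^{\alpha_2}$. Put $\lambda_q^\pm=1$ and $\lambda_g^\pm=\lambda_\pm$, and define

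$$B_\pm(x)=x\sum_if_i\lambda_i^\pm\int_0^1du\,w_i(u)\,\theta_\pm(u)\,\frac{M_i(u/x)}{M_i(u)} . \tag{8}$$

Our main result is that, under (i)–(iii) and for $z\ge1/2$, both $I=I_{pA}$ and $I=\bar I_{pA}$ satisfy

$$C_-(1-\bar R)\le1-I\le C_+(1-\bar R), \tag{9}$$

$$C_-=\inf_{0\le x<1}\frac{1-n(x)}{B_+(1)-B_+(x)},\qquad C_+=\sup_{1/2\le x<1}\frac{1-n(x)}{B_-(1)-B_-(x)-B_-(1-x)}, \tag{10}$$

and that neither constant can be improved. No expansion in the strength of quenching is involved.

To prove (9), we first bring all parton energies in (7) to the photon energy. Condition (ii) gives

$$\theta_-(u)\,d_i(u,E)\le d_i(u,p/u)\le\theta_+(u)\,d_i(u,E).$$

We insert this in (7), and use (3) for quarks and (5) for gluons. The result is

$$\Big\langle B_-(1)-\sum_kB_-(x_k)\Big\rangle\le1-\bar R\le\Big\langle B_+(1)-\sum_kB_+(x_k)\Big\rangle , \tag{11}$$

with the same average as in (4). Energy conservation implies $x_k\le1/2\le z$ for $k\ge2$. Only the leading daughter therefore contributes to (4), and $1-I=\langle1-n(x_1)\rangle$. It remains to compare the averaged quantities event by event.

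For the lower bound we use $B_+\ge0$ and $C_-\ge0$:

$$1-n(x_1)\ge C_-[B_+(1)-B_+(x_1)]\ge C_-\Big[B_+(1)-\sum_kB_+(x_k)\Big]. \tag{12}$$

For the upper bound we use the fact that $B_-(x)/x$ increases with $x$, as is seen from (8). There are two cases.

- If $x_1\ge1/2$, the other fractions add up to at most $1-x_1$. Hence $\sum_{k\ge2}B_-(x_k)\le B_-(1-x_1)$, and we apply (10) at $x=x_1$.
- If $x_1<1/2$, then $B_-(x_k)\le2x_kB_-(1/2)$ for every $k$, so $\sum_kB_-(x_k)\le2B_-(1/2)$. Also $n(x_1)=n(1/2)=0$, and we apply (10) at $x=1/2$.

In both cases

$$1-n(x_1)\le C_+\Big[B_-(1)-\sum_kB_-(x_k)\Big]. \tag{13}$$

Averaging (12) and (13) and using (11) proves (9).

To show that the constants are optimal, let a parton $i$ of energy $E'\ge p$ interact with probability $\eta\lambda_i^-\theta_-(p/E')$. Let the interaction split it into fractions $x$ and $1-x$, each fragmenting like the parent. The functions $\theta_\pm$ are bounded, so this is a valid probability for small enough $\eta$. Conditions (i)–(iii) hold, and

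$$1-I=\eta[1-n(x)],\qquad 1-\bar R=\eta[B_-(1)-B_-(x)-B_-(1-x)].$$

This realizes every ratio under the supremum in (10).

Now take the probability $\eta\lambda_i^+\theta_+(p/E')$, and let the medium absorb the fraction $1-x$. This realizes every ratio under the infimum. Mixtures of the two models give all intermediate values of $(1-I)/(1-\bar R)$.

Scaling violations do not affect the proof of (9). One takes the FFs at the scale $p/u$ in $w_i$, and at $E$ elsewhere. Optimality is proved for scaling FFs.

The lower constant has a closed form when $\sigma_i\propto E^{-N}$ and $\ln n$ is concave in $\ln x$. For such spectra $w_i\propto u^{N-3}M_i(u)$, and the rescaling $u\to xu$ in (8) gives

$$B_\pm(x)=x^{N-1}\sum_if_i\lambda_i^\pm\int_0^1du\,w_i(u)\,\theta_\pm(xu). \tag{14}$$

The function $\theta_+(xu)$ is the larger of two powers of $x$, so it is log-convex in $\ln x$. Positive sums preserve this property, so $B_+$ has it too. Comparison with the tangents at $x=1$ gives

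$$n(x)\le x^s,\qquad B_+(x)\ge B_+(1)\,x^m,$$

where $s=n'(1)$ and $m=B_+'(1)/B_+(1)$. Since $(1-x^s)/(1-x^m)\ge\min(1,s/m)$, the infimum in (10) lies at an end point:

$$C_-=\min\Big\{\frac{s}{B_+'(1)},\ \frac1{B_+(1)}\Big\}. \tag{15}$$

The smallest photon-tagged signal at given $\bar R$ is therefore produced either by a weak drag ($x\to1$) or by complete absorption ($x=0$). The largest is produced by a two-body splitting.

If $\ln D_q$ is concave in $\ln z$, each ratio $D_q(z/x_k)/D_q(z)$ in (4) is nonincreasing in $z$. Then $I_{pA}(z)$ cannot rise with $z$ for any cascade, in line with the numerical curves of [7]. In particular, the upper bound at $z=1/2$ holds for all smaller $z$.

**Jet quenching in the $pp$ reference.** Condition (i) treats the extra quenching in $pA$ collisions as independent of that in $pp$ collisions. This is automatic if there is no mQGP in $pp$ collisions. It also holds to first order in the density, for any fluctuations, if the induced spectrum is larger in $pA$ collisions.

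Beyond first order the two losses may be correlated, for example through the path length. Moreover, in [7] the medium acts after the DGLAP stage, which is not exactly of the form (3). For these situations we can prove an upper bound only.

Write both the $pp$ and the $pA$ FFs in the form (3), with common medium-independent FFs $D_i^0$. These may be taken at a low scale, with the vacuum shower included in the cascade. Let $K(x)$ be the mean energy fraction carried by daughters above $x$. In place of (i), assume only that the $pA$ cascade is softer:

$$\Delta(x)=K_{pp}(x)-K_{pA}(x)\ge0 .$$

Integration by parts gives

$$M_q^{pp}(z)-M_q^{pA}(z)=\int_0^1dx\,\Delta(x)\,\partial_xM_q^0(z/x).$$

We impose (ii) and (iii) on $d_i=(M_i^{pp}-M_i^{pA})/M_i^0$, with $\tilde d=\int dx\,\Delta\,\partial_xM_g^0(z/x)/M_g^0(z)$. We build $n$ and $B_-$ from $D_i^0$. The steps leading to (11) now give

$$I_{pp}(1-I)=\int_0^1 dx\,\Delta\,(n/x)',\qquad \bar R_{pp}(1-\bar R)\ge\int_0^1 dx\,\Delta\,(B_-/x)' .$$

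Here $I_{pp}$ and $\bar R_{pp}$ are the yields for the $pp$ FFs relative to those for $D_i^0$. Since $\Delta\ge0$ and $(B_-/x)'>0$,

$$1-I\le C_+'\,\frac{\bar R_{pp}}{I_{pp}}\,(1-\bar R),\qquad C_+'=\sup_{0<x<1}\frac{(n/x)'}{(B_-/x)'} . \tag{16}$$

Suppose that the $pp$ modification itself obeys (i)–(iii) relative to $D_i^0$, with $C_+\le1$. Then (9) gives $\bar R_{pp}\le I_{pp}$, and the unmeasured ratio can be dropped from (16).

**Numerical results.** To show the size of the constants, we choose inputs for which all the integrals are elementary:

$$zD_q=3(1-z)^2,\qquad zD_g=6(1-z)^5,\qquad N=6,\qquad f_q=0.3,\qquad p=E/2 . \tag{17}$$

These inputs are illustrative and are not fits. The gluon FF is that of two quarks with fractions $v$ and $1-v$, distributed as $30v^2(1-v)^2$. Indeed, $180\int_z^1dv\,(1-v)^2(v-z)^2=6(1-z)^5$.

The weights are $w_q=140u^3(1-u)^3$ and $w_g=840u^3(1-u)^6$. For the default exponents, $\theta_-=\min(1,2u)$ and $\theta_+=\max(1,2u)$. Formula (14) then gives

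$$B_+=x\sum_if_i\lambda_i^+\,[x^4+H_i(x)],\qquad B_-=x\sum_if_i\lambda_i^-\,[\mu_ix^5-H_i(x)]. \tag{18}$$

Here $\mu_q=1$, $\mu_g=8/11$, and $H_i=x^4\int du\,w_i(u)\max(0,2xu-1)$. In terms of $y=\max(0,2x-1)$,

$$H_q=\frac{y^5(14+14y+6y^2+y^3)}{256\,x^3},\qquad H_g=\frac{y^8(165+110y+33y^2+4y^3)}{11264\,x^6}. \tag{19}$$

For $x>z$, put $\rho=(x-z)/[x(1-z)]$. For $I_{pA}$ we have $n=\rho^2$ and $s=2z/(1-z)$. For $\bar I_{pA}$ we have $n=x\rho^3$ and $s=1+3z/(1-z)$.

With $\lambda_+=9/4$ we find $B_+(1)=1.960$ and $B_+'(1)=10.30$, which fix $C_-$ through (15). The constant $C_+$ is the maximum of the rational function in (10). Table I gives the results, together with the approximate position $x_*$ of the maximum.

**Table I.** The constants in (9) for the inputs (17), rounded to two decimals.

| | $I_{pA}(0.5)$ | $I_{pA}(0.6)$ | $I_{pA}(0.7)$ | $I_{pA}(0.8)$ | $I_{pA}(0.9)$ | $\bar I_{pA}(0.6)$ |
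|---|---|---|---|---|---|---|
| $C_-$ for $\lambda_+=9/4$ | 0.19 | 0.29 | 0.45 | 0.51 | 0.51 | 0.51 |
| $C_+$ for $\lambda_-=9/4$ | 0.76 | 0.78 | 0.86 | 1.12 | 2.32 | 0.82 |
| $C_+$ for $\lambda_-=1$ | 1.38 | 1.42 | 1.57 | 2.05 | 4.26 | 1.50 |
| $x_*$ | 0.50 | 0.62 | 0.745 | 0.89 | $\to1$ | 0.755 |

The last column has the narrowest range. For Casimir scaling, which applies to weak quenching, it reads

$$0.51\,(1-\bar R)\le1-\bar I_{pA}(0.6)\le0.82\,(1-\bar R). \tag{20}$$

Changing $f_q$ by $\pm0.1$ changes both constants by about $\pm6\%$. Allowing for correlated $pp$ quenching costs little here, since (16) gives $C_+'\approx0.97$, at $x\approx0.81$.

Intermediate values of $\lambda_-$ are covered by interpolation. The quantity $1/C_+$ is a minimum of functions linear in $\lambda_-$, so it is concave. Linear interpolation of $1/C_+$ therefore gives a valid bound, for example $C_+\lesssim1.0$ in the last column at $\lambda_-=7/4$.

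Most of the width in (20) comes from the unknown energy dependence. Suppose that $\alpha_1=\alpha_2=1/2$, so that $1-\bar R\propto p^{-1/2}$. Then (14) gives $B_\pm=1.612\,x^{11/2}$, while $s=11/2$. The constants become $C_-=0.62$ and $C_+=1.142/1.612=0.71$. The whole freedom in the cascade and in the fireball then changes $1-\bar I_{pA}(0.6)$ by only $\pm7\%$.

This makes the observation of [8] quantitative. The yield at $z_T>0.6$ mainly tests whether quenching exists. The ranges at $z_T=0.5$ and $0.9$ span a factor of about four, so these regions can discriminate between mechanisms.

At fixed $p/E$ the constants do not depend on $E$. For a window of photon momenta, (9) therefore holds with $1-\bar R(E/2)$ averaged over the triggers. For the ALICE window, quark recoils outnumber gluon recoils by about 20 [7]. With (17), the neglected gluon jets then supply at most $1/80$ of the yield at $z_T\ge1/2$.

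Consider first $p$+Pb collisions. The values $1-I_{pA}(0.5)\approx0.1$ and $0.2$ were obtained in [7] with and without an mQGP in $pp$ collisions. In our scheme, with Casimir scaling, such values require $1-\bar R\ge0.13$ and $0.26$, respectively, for every fireball.

Conversely, take an inclusive suppression of 10%. Then the signal $1-\bar I_{pA}(0.6)$ lies between $0.05$ and $0.08$, which is below an error of $0.1$. An error of $0.017$ is sufficient for a $3\sigma$ effect in every model of the class. An error above about $0.03$ is insufficient in every model. If only $\lambda_-=1$ is assumed, the latter number becomes $0.05$.

For O+O collisions the lower bound turns inclusive quenching into a guaranteed photon-tagged signal. As an example take $\bar R=0.8$, which is of the order suggested by [1] after allowing for nuclear parton distributions. Then $\bar I_{OO}(0.6)\le0.90$ whenever $\lambda_+\le9/4$. From below, $\bar I_{OO}(0.6)\ge0.84$, $0.80$ and $0.70$ for $\lambda_-=9/4$, $7/4$ and $1$.

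**Summary.** We have determined the range of the photon-tagged factor $I_{pA}$ at $z_T\ge1/2$ that is allowed by a given inclusive hadron suppression. The bounds (9), (10) hold for every cascade and every ensemble of fireballs obeying conditions (i)–(iii), and their constants are optimal. They replace a prediction that depends on the mQGP entropy, size, formation time and coupling by a relation between two observables. For correlated $pp$ quenching, or a different ordering of the vacuum and medium showers, we have proved the upper bound (16).

For the inputs (17) and Casimir scaling, the photon-tagged suppression at $z_T>0.6$ is $0.51$–$0.82$ of the inclusive one. Observing a 10% inclusive effect in this channel at $3\sigma$ requires errors of $0.02$–$0.03$.

The derivation uses LO photon–jet kinematics. A precision comparison with data should evaluate (8) and (10) with fitted FFs and spectra, and should include the photon–jet momentum imbalance and the uncertainty of $R_{pA}^{PDF}$.
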